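# Short proofs for Mal'cev nilpotency and strong nilpotency of finite semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almeida, Kufleitner and Shahzamanian proved that the pseudovariety of strongly Mal'cev nilpotent semigroups has infinite rank. We prove this directly from the definition by a counting argument. We also give short, self-contained proofs of their other two principal results: the description of Mal'cev nilpotency by a κ-identity, and its incomparability with $\mathsf J ⓜ \mathsf{G_{nil}}$. The last proof also answers the open problem of their paper.

## 1. Introduction

### Definitions

All semigroups are finite, and $S^1$ is $S$ with an identity adjoined if it has none. Let $(x_i)_{i\in\mathbb Z_t}$ be a tuple in $S$, with $t\ge2$. A **step** with multiplier $z\in S^1$ simultaneously replaces each $x_i$ by
$$x_i\,z\,x_{i+1}\,z\cdots z\,x_{i+t-1}.$$
For pairs, a step is $(x,y)\mapsto(xzy,\,yzx)$. After $n$ steps the entries are the words $\lambda_{n,i}$ of [AKS]. A tuple is *constant* if its entries are all equal. Steps take constant tuples to constant tuples.

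The semigroup $S$ is **Mal'cev nilpotent** if, for some $n$, any $n$ steps make every pair constant. It is **strongly Mal'cev nilpotent** if, for some $n$, any $n$ steps make every tuple of every length constant. The corresponding pseudovarieties are $\mathsf{MN}\supseteq\mathsf{SMN}$.

A pseudovariety $\mathsf V$ has **infinite rank** if, for every $r$, some semigroup outside $\mathsf V$ has all its $r$-generated subsemigroups in $\mathsf V$. It then has no basis of pseudoidentities in boundedly many variables, and hence no finite basis.

An *inverse* of $s$ is an element $u$ with $sus=s$ and $usu=u$. A *block group* is a semigroup in which each element has at most one inverse. We write $\mathsf{G_{nil}}$ for the nilpotent groups and $\mathsf{BG_{nil}}$ for the block groups whose subgroups are nilpotent.

As usual, $s^\omega$ is the idempotent power of $s$, and $s^{\omega-1}$ is the group inverse of $s^{\omega+1}$. In a given $S$ we read $\omega$ as the integer $2\cdot|S|!$. Put
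$$\Delta(x,y;z,w)=\bigl((xw)^{\omega-1}\,xz\,(yw)^{\omega-1}\,yz\bigr)^{\omega}(xw)^{\omega}.$$

### Results

The main theorem is the following.

**Theorem 1** ([AKS, Theorem 5.2]). *The pseudovariety $\mathsf{SMN}$ has infinite rank.*

We also prove the other two principal theorems of [AKS], the second in a stronger form.

**Theorem 2** ([AKS, Theorem 6.2]). *A finite semigroup $S$ lies in $\mathsf{MN}$ if and only if $S\in\mathsf{BG_{nil}}$ and*
$$\Delta(x,y;z,w)=\Delta(y,x;z,w)\qquad\text{for all }x,y,z,w\in S.\tag{$*$}$$

**Theorem 3.**

*(a) Some monoid in $\mathsf J ⓜ \mathsf{G_{nil}}$ is not in $\mathsf{MN}$.*

*(b) Let $\mathsf H$ be a pseudovariety of groups that does not contain all finite groups. Then some aperiodic monoid in $\mathsf{SMN}$ is not in $\mathsf J ⓜ \mathsf H$.*

The Mal'cev product $\mathsf J ⓜ \mathsf H$ is recalled in Section 4. Theorem 3 implies that $\mathsf{MN}$ and $\mathsf J ⓜ \mathsf{G_{nil}}$ are incomparable [AKS, Theorem 7.5]. It also answers affirmatively Open Problem 7.4 of [AKS], which asks whether $\mathsf{SMN}\setminus(\mathsf J ⓜ \mathsf{G_{nil}})$ is nonempty.

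### Previous proofs and what is new

The only earlier proofs I know are those of [AKS], and I know of no earlier answer to the open problem.

* **Theorem 1.** The proof in [AKS] rests on a structural criterion, Lemma 3.7. That criterion uses principal series, Rees coordinates, an action on $\mathcal L$-classes and two further lemmas. A case analysis by parity follows. We keep their examples, with an identity adjoined, and replace the whole argument by one counting lemma.
* **Theorem 2.** Both directions in [AKS] pass through Green's relations and a criterion, Lemma 3.6, drawn from the classification of minimal non-nilpotent semigroups [JS2]. Here $(*)$ is obtained by substitution into Mal'cev's identity. The converse uses only the multiplication of two right ideals and a commutator formula.
* **Incomparability.** The proof in [AKS] computes pronilpotent closures in free groups by the algorithm of [MSW], and then applies a theorem of Steinberg [St]. Here the stronger Theorem 3 follows from the counting lemma and the definition of the Mal'cev product.

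Several ideas are borrowed. The monoids of Section 2 are instances of a construction of Higgins and Margolis [HM], and the idea of recovering a group from such a monoid is theirs. The commutator formula adapts the classical argument for groups [M, NT]. Alternating multipliers appear in [JR, AS], periodic sequences of pairs in [JS1], and the replacement of the multiplier $1$ by a square in [AKS, Lemma 3.2]. No result from these papers is assumed below.

## 2. Infinite rank

Let $\Gamma$ be a finite group, $\Gamma'=\{a':a\in\Gamma\}$ a disjoint copy of it, and $P\subseteq\Gamma$ a nonempty subset. Let $M(\Gamma,P)$ consist of the following partial injections of $\Gamma\cup\Gamma'$, acting on the right:

* the identity map $1$ and the empty map $0$;
* for any two points $a,b$, the map $[a,b]$ that has domain $\{a\}$ and sends $a$ to $b$;
* for each $g\in P$, the map $\tau_g$ that has domain $\Gamma$ and sends $a$ to $(ag)'$.

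Since $\tau_g\tau_h=0$, any product with at least two factors other than $1$ is $0$ or some $[a,b]$. In particular, $M(\Gamma,P)$ is a monoid.

Apply a step with multiplier $z$ to a tuple $([a_i,b_i])_i$. The result is $([a_i,b_{i-1}])_i$ if $b_iz=a_{i+1}$ for all $i$. Otherwise the result has a zero entry. By induction, steps with multipliers $z_1,\dots,z_n$ produce no zero entry if and only if
$$b_i\,z_k=a_{i+k}\qquad\text{for all }i\text{ and all }1\le k\le n,\tag{1}$$
and in that case they produce $([a_i,b_{i-n}])_i$.

**Counting Lemma.** *Let $m=|P|$. If $g^{-1}h$ has order greater than $m$ for all distinct $g,h\in P$, then any $m+3$ steps make every tuple in $M(\Gamma,P)$ constant. Thus $M(\Gamma,P)\in\mathsf{SMN}$.*

*Proof.* Suppose some tuple is still nonconstant after $m+3$ steps. No zero entry occurs before the last step, since the next step would make all entries zero.

After the first step, the entries are products of the same factors in different orders. These products are not all equal, so at least two of the factors differ from $1$. Hence the tuple now has the form $([a_i,b_i])_i$, and the next $m+1$ multipliers $z_1,\dots,z_{m+1}$ satisfy (1).

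The $a_i$ are not all equal. Otherwise the $b_i$ would be equal too, as $z_1$ is injective, and the tuple would be constant. By (1), it follows that $z_1\ne z_2$ and that each $z_k$ takes at least two values. So each $z_k$ is $1$ or some $\tau_g$, and one of $z_1,z_2$ is not $1$. Therefore all $b_i$ lie in $\Gamma$ and all $a_i$ lie in $\Gamma'$, and so no $z_k$ is $1$.

Write $z_k=\tau_{g_k}$ and $a_i=c_i'$, so that (1) reads $b_ig_k=c_{i+k}$. The element $d=g_1^{-1}g_2$ has order greater than $m$, and $c_{i+2}=b_ig_2=c_{i+1}d$ for all $i$. Hence
$$g_k=b_0^{-1}c_k=b_0^{-1}c_0\,d^{\,k}\qquad(k=1,\dots,m+1)$$
are $m+1$ distinct elements of $P$, a contradiction. ∎

**Proof of Theorem 1.** Let $p$ be prime and $M=M(\mathbb Z_p,\mathbb Z_p)$. The tuple $([i',i])_{i\in\mathbb Z_p}$ and the multipliers $z_k=\tau_{k\bmod p}$ satisfy (1) for every $n$. The tuple therefore never becomes constant, so $M\notin\mathsf{SMN}$.

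A subset of $M$ with fewer than $p$ elements omits some $\tau_g$. It therefore generates a subsemigroup of $M(\mathbb Z_p,\mathbb Z_p\setminus\{g\})$, which lies in $\mathsf{SMN}$ by the lemma with $m=p-1$. Since $p$ can be arbitrarily large, $\mathsf{SMN}$ has infinite rank. ∎

**Remark.** For pairs, the proof of the lemma gives $d\neq1$ and $c_0=c_2=c_0d^2$ without any hypothesis on $P$. This is impossible when $|\Gamma|$ is odd. So for odd $p$ the monoid $M$ lies in $\mathsf{MN}\setminus\mathsf{SMN}$, and $\mathsf{SMN}$ has no finite basis even relative to $\mathsf{MN}$.

## 3. The κ-identity

This section proves Theorem 2 and is independent of Section 2.

Both directions use one computation. Let $G$ be a subgroup of $S$ with identity $e$. Suppose that $ex=x$, that $y=kx$ with $k\in G$, and that $g=xze$ lies in $G$. Then $xzy=gkx$ and $yzx=kgx$, so
$$yzx=(kgk^{-1}g^{-1})\cdot xzy.\tag{2}$$
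Thus a step replaces the ratio $k$ of the two entries by its commutator with $g$.

### Necessity

Let $S\in\mathsf{MN}$.

*$S$ is a block group.* If $a$ and $b$ are inverses of $s$, then two steps with multiplier $s$ take $(a,b)$ to $(asbsbsa,\,bsasasb)=(a,b)$. Hence $a=b$.

*Subgroups are nilpotent.* Start from a pair $(e,k)$ in a subgroup $G$. By choosing the multipliers in $G$, we can prescribe the element $g$ of (2) freely at every step. So all sufficiently long iterated commutators in $G$ are trivial, and $G$ is nilpotent.

*The identity $(*)$ holds.* Put $a=(xw)^{\omega-1}x$ and $b=(yw)^{\omega-1}y$, so that $awa=a$ and $bwb=b$. For $j\ge0$ put
$$A_j=(azbz)^ja=a(zbza)^j,\qquad B_j=(bzaz)^jb=b(zazb)^j.$$
Then $A_iwA_j=A_{i+j}$ and $B_iwB_j=B_{i+j}$. Two steps with multipliers $z,w$ therefore take $(A_j,B_j)$ to
$$(A_jzB_{2j}zA_j,\ B_jzA_{2j}zB_j)=(A_{4j+1},B_{4j+1}).$$
Since $S\in\mathsf{MN}$, we get $A_j=B_j$ for some $j\ge1$. Now
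$$(A_jw)^\omega=A_{j\omega}\,w=(azbz)^\omega aw=\Delta(x,y;z,w),$$
and likewise $(B_jw)^\omega=\Delta(y,x;z,w)$. This proves $(*)$.

### Sufficiency

Let $S\in\mathsf{BG_{nil}}$ satisfy $(*)$, and suppose $S\notin\mathsf{MN}$. Some pair stays nonconstant for $|S|^2$ steps, and two of the pairs met along the way coincide. Repeating the steps between them gives a periodic sequence
$$x_{n+1}=x_nz_{n+1}y_n,\qquad y_{n+1}=y_nz_{n+1}x_n,\qquad x_n\ne y_n\qquad(n\ge0).$$

The right ideals $x_nS^1$ form a descending periodic sequence, so they all equal one set $X$. Likewise all $y_nS^1$ equal one set $Y$. Hence
$$x_nz_{n+1}Y=X,\qquad y_nz_{n+1}X=Y.\tag{3}$$
Put $x=x_1$, $y=y_1$, $w=z_1$ and $z=z_2$. Since $xw=(x_0z_1)(y_0z_1)$ and $yw=(y_0z_1)(x_0z_1)$, equation (3) gives
$$xwX=X,\qquad ywY=Y,\qquad xzY=X,\qquad yzX=Y.\tag{4}$$
Note that whenever $sX=X$, the idempotent $s^\omega$ fixes every element of $X$ under left multiplication.

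**Claim 1: $X=Y$.**

Suppose first that $z,w\in S$. By (4), $\Delta(x,y;z,w)X=X$. By $(*)$, the element $\Delta(x,y;z,w)$ lies in $yS^1=Y$. Thus $X\subseteq Y$, and by symmetry $X=Y$.

It remains to treat the case where $z$ or $w$ is an adjoined identity. Whenever $s\in S^1$ satisfies $xsX=X$, the element $u=s(xs)^{\omega-1}$ is an inverse of $x$, and $uX=sX$. By (4), this applies to both $s=w$ and $s=zyz$. Uniqueness of inverses gives $wX=zyzX=zY$, and symmetrically $wY=zX$.

So if one of $z,w$ is $1$, then the other, say $v$, satisfies $vX=Y$ and $vY=X$. If $v=1$, the claim follows. Otherwise $v^2\in S$ maps each of $X,Y$ onto itself. It can then replace the multiplier $1$ in (4), and the first case applies.

**Claim 2: $x_n=y_n$ for large $n$.**

The idempotent $e=(x_1z_1)^\omega$ lies in $X$ and fixes $X$ pointwise. Let
$$G=\{g\in eSe: gX=X\}.$$
This is a monoid with identity $e$, and $g^\omega=g^\omega e=e$ for each $g\in G$. So $G$ is a subgroup of $S$ and is nilpotent. By (3) and Claim 1, it contains $g_n=x_nz_{n+1}e$ for every $n$, and also $h=y_0z_1e$.

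Both $u=g_0^{-1}x_0$ and $u=h^{-1}y_0$ satisfy $u(z_1e)=e$ and $eu=u$. Both are therefore inverses of $z_1e$, so they are equal. Thus $y_0=k_0x_0$ with $k_0=hg_0^{-1}\in G$.

By (2) and induction, $y_n=k_nx_n$, where $k_{n+1}=k_ng_nk_n^{-1}g_n^{-1}$. Since $G$ is nilpotent, $k_n=e$ for large $n$, which proves the claim.

Claim 2 contradicts $x_n\ne y_n$, and Theorem 2 follows. ∎

## 4. Mal'cev products

We use the standard definition by relational morphisms. A semigroup $S$ lies in $\mathsf J ⓜ \mathsf H$ if there are a group $G\in\mathsf H$ and a subsemigroup $R\subseteq S\times G$, projecting onto $S$, such that
$$K=\{s:(s,1)\in R\}$$
is $\mathcal J$-trivial. This means that distinct elements of $K$ generate distinct two-sided ideals of $K$. For pseudovarieties of monoids one requires $R$ to be a submonoid. The proofs below cover both conventions.

**Proof of Theorem 3(a).** The monoid $M=M(\mathbb Z_2,\mathbb Z_2)$ is not in $\mathsf{MN}$, because for $p=2$ the tuple in the proof of Theorem 1 is a pair.

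Identify the four points with $G=\mathbb Z_2\times\mathbb Z_2$ by $a=(a,0)$ and $a'=(a,1)$. Every element of $M$ is then a restriction of a translation of $G$. Let $R$ consist of the pairs $(s,g)$ such that $s$ is a restriction of translation by $g$. Then $K$ consists of partial identity maps, so it is a semilattice and is $\mathcal J$-trivial. ∎

**Proof of Theorem 3(b).** Choose a finite group $L\notin\mathsf H$, a prime $p>|L|$, and an injective function $\nu:L\to\mathbb Z_p$ with $\nu(1)=0$. Put
$$\Gamma=L\times\mathbb Z_p,\qquad P=\{(\ell,\nu(\ell)):\ell\in L\},\qquad M=M(\Gamma,P).$$
The set $P$ contains the identity $1$ of $\Gamma$. For distinct $\gamma,\delta\in P$, the order of $\gamma^{-1}\delta$ is a multiple of $p>|P|$. So $M\in\mathsf{SMN}$ by the Counting Lemma. Also $M$ is aperiodic, since $s^2=s^3$ for all $s\in M$.

Suppose that $G$ and $R$ witness $M\in\mathsf J ⓜ \mathsf H$. Write $a\xrightarrow{g}b$ when $([a,b],g)\in R$. There is an arrow from any point to any point, and arrows compose by multiplying their labels. They have two further properties.

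* *Arrows can be reversed.* Given $a\xrightarrow{g}b$, choose an arrow $b\xrightarrow{h}a$. Composing gives an arrow from $b$ to $a$ with label $h(gh)^{|G|-1}=g^{-1}$. It follows that $a\xrightarrow{1}a$ for every $a$.
* *The source and label determine the target.* If $a\xrightarrow{g}b$ and $a\xrightarrow{g}c$, then $[b,c]$ and $[c,b]$ lie in $K$. They are mutually inverse, so they generate the same ideal of $K$. Hence $b=c$.

The set
$$D=\{(g,\gamma)\in G\times\Gamma:\ a\xrightarrow{g}a\gamma\text{ for all }a\in\Gamma\}$$
contains the identity and is closed under products, so it is a group. By the second property it projects injectively into $G$. Thus $D\in\mathsf H$.

For each $\gamma\in P$ choose $g_\gamma$ with $(\tau_\gamma,g_\gamma)\in R$. Multiplying on the left by $([a,a],1)$ gives $a\xrightarrow{g_\gamma}(a\gamma)'$ for every $a\in\Gamma$. Reversing the arrows for $\gamma=1$, we obtain
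$$a\xrightarrow{\ g_\gamma\ }(a\gamma)'\xrightarrow{\ g_1^{-1}\ }a\gamma .$$
So $(g_\gamma g_1^{-1},\gamma)\in D$ for every $\gamma\in P$. The homomorphism $D\to\Gamma\to L$ is therefore onto, which gives $L\in\mathsf H$, a contradiction. ∎
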